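\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{shuffle}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hopf}{\mathcal{H}}
\newcommand{\trees}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Xbar}{\bar{\mathbf{X}}}
\newcommand{\xbar}{\bar{X}}
\newcommand{\Deltabar}{\bar{\Delta}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\graft}{\triangleright}
\newcommand{\inner}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short route from branched to geometric rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
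\maketitle

\begin{abstract}
Hairer and Kelly proved that a branched rough path can always be read off
from a geometric rough path above a higher-dimensional path. In this article
we give a short algebraic proof, which uses neither the Lyons--Victoir
extension theorem nor the Foissy--Chapoton freeness theorem. We obtain the
geometric rough path by solving the equation of the signature modulo a left
ideal, and Chen's relation follows from the uniqueness of the solution. The
proof covers every H\"older exponent in $(0,1)$ and relies on two textbook
facts about Lie polynomials. As a corollary we recover the generalised
It\^o--Stratonovich correction.
\end{abstract}

\section{Introduction}

When a path $X\colon[0,T]\to\R^d$ is too irregular for Young integration, the
controlled differential equation
\begin{equation}\label{e:rde}
dY_t=\sum_{i=1}^d f_i(Y_t)\,dX^i_t
\end{equation}
has no meaning until one prescribes the iterated integrals of $X$. The
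\emph{geometric} rough paths of Lyons \cite{Lyo98} are prescriptions that
respect integration by parts. The \emph{branched} rough paths of Gubinelli
\cite{Gub10} need not respect it, and so they include It\^o integration.
Hairer and Kelly \cite{HK15} showed that the second notion reduces to the first
once new components are added to $X$. Our aim is to prove their theorem by a
direct computation.

We begin with the two definitions. Throughout, $\gamma\in(0,1)$,
$N=\lfloor1/\gamma\rfloor$ and $\delta X_{st}=X_t-X_s$. The constant implicit
in $\lesssim$ does not depend on $s,t$. A \emph{character} of an algebra is a
linear functional which is multiplicative and sends $1$ to $1$.

\subsection{Geometric rough paths}

Let $V$ be a real vector space with a basis, whose elements we call letters.
The tensor algebra $T(V)$ is spanned by the words in these letters, including
the empty word $1$. We write concatenation as juxtaposition. With the shuffle
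product $\shuffle$ and the coproduct $\Deltabar w=\sum_{uv=w}u\otimes v$, the
space $T(V)$ is a Hopf algebra.

\begin{defn}\label{d:geometric}
A $\gamma$-H\"older (weakly) \emph{geometric rough path} over a
finite-dimensional $V$ is a family $(\Xbar_{st})_{s,t\in[0,T]}$ of characters
of $(T(V),\shuffle)$ such that, for all $s,u,t$ and every word $w$ of
length $k$,
\[
\inner{\Xbar_{st},w}=\inner{\Xbar_{su}\otimes\Xbar_{ut},\Deltabar w}\;,
\qquad |\inner{\Xbar_{st},w}|\lesssim|t-s|^{\gamma k}\;.
\]
\end{defn}

The first condition is Chen's relation. Keeping only the words of length at
most $N$ gives a geometric rough path in the truncated algebra $T^{(N)}(V)$,
in the usual sense.

\subsection{Branched rough paths}

Let $\trees$ be the set of non-planar rooted trees with vertices labelled by
$1,\dots,d$. Write $|\tau|$ for the number of vertices of $\tau$, and
$\trees_N$ for the set of trees with $|\tau|\le N$. The Connes--Kreimer Hopf
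algebra $\hopf$ \cite{CK98} is the commutative polynomial algebra on $\trees$,
graded by the number of vertices. Its monomials are called forests. Joining
the trees of a forest $h$ to a new root labelled $i$ gives a tree $[h]_i$, and
we write $\bullet_i=[1]_i$. The linear map $I_i\colon h\mapsto[h]_i$ stands for
integration against $dX^i$. The coproduct is the algebra morphism determined by
\begin{equation}\label{e:cocycle}
\Delta I_ih=I_ih\otimes1+(\Id\otimes I_i)\Delta h\;.
\end{equation}

\begin{defn}\label{d:branched}
A $\gamma$-H\"older \emph{branched rough path} is a family
$(\X_{st})_{s,t\in[0,T]}$ of characters of $\hopf$ such that, for all $s,u,t$
and every forest $h$,
\[
\inner{\X_{st},h}=\inner{\X_{su}\otimes\X_{ut},\Delta h}\;,
\qquad |\inner{\X_{st},h}|\lesssim|t-s|^{\gamma|h|}\;.
\]
It lies \emph{above} $X$ if $\inner{\X_{st},\bullet_i}=\delta X^i_{st}$ for
all $i$.
\end{defn}

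This is the definition in the introduction of \cite{HK15}. It is equivalent to
impose the same conditions only in degrees up to $N$, since such a truncated
family has a unique extension to a branched rough path
\cite[Section~7]{Gub10}.

\subsection{From branched to geometric}

Let $\B$ be the vector space with one letter $e_\tau$ for each
$\tau\in\trees$, let $\B_N$ be the span of the letters with $\tau\in\trees_N$,
and put $e_i=e_{\bullet_i}$. A word $w=e_{\tau_1}\cdots e_{\tau_k}$ has
\emph{length} $k$ and \emph{weight} $|w|=|\tau_1|+\dots+|\tau_k|$. We grade
$T(\B)$ and $T(\B_N)$ by weight. The following is \cite[Theorem~1.9]{HK15}.

\begin{thm}[Hairer--Kelly]\label{t:main}
Let $\X$ be a $\gamma$-H\"older branched rough path above $X$. One can find
\begin{enumerate}
\item a path $\xbar=(\xbar^\tau)_{\tau\in\trees_N}$ in $\B_N$ with
$\xbar^{\bullet_i}=X^i$ for all $i$,
\item a $\gamma$-H\"older geometric rough path $\Xbar$ over $\B_N$ with
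$\inner{\Xbar_{st},e_\tau}=\delta\xbar^\tau_{st}$ for all $\tau\in\trees_N$,
\item a graded morphism of Hopf algebras $\psi_N\colon\hopf\to T(\B_N)$,
\end{enumerate}
for which
\begin{equation}\label{e:main}
\inner{\X_{st},h}=\inner{\Xbar_{st},\psi_N(h)}
\qquad\text{for all $h\in\hopf$ and $s,t\in[0,T]$.}
\end{equation}
\end{thm}

We use the same morphism as \cite{HK15}. It is a map
$\psi\colon\hopf\to T(\B)$, defined in \eqref{e:psi} below, and $\psi_N$ is
obtained from it by discarding the words with a letter outside $\B_N$. The
theorem will follow by setting $\Xbar_{st}=\X_{st}\circ\rho$, where $\rho$ is
given by the next result.

\begin{thm}\label{t:inverse}
There is a graded morphism of Hopf algebras $\rho\colon T(\B)\to\hopf$ with
$\rho\circ\psi=\Id$.
\end{thm}

\begin{example}
In weight two we have $\psi([\bullet_i]_j)=e_ie_j+e_{[\bullet_i]_j}$. With
$c_{ij}=\frac12(\bullet_i\bullet_j-[\bullet_i]_j-[\bullet_j]_i)$, our
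construction gives
\[
\rho(e_ie_j)=[\bullet_i]_j+c_{ij}\;,\qquad
\rho(e_{[\bullet_i]_j})=-c_{ij}\;.
\]
If $\X$ is the It\^o lift of Brownian motion, then
$\inner{\X_{st},c_{ij}}=\frac12\delta_{ij}(t-s)$. In that case
$\inner{\Xbar_{st},e_ie_j}$ is the Stratonovich iterated integral, and the new
components of $\xbar$ supply the classical drift correction.
\end{example}

The idea behind Theorem~\ref{t:inverse} is as follows. The signature of a
smooth path solves $S=1+\sum_i\big(\int S\,dX^i\big)e_i$. For series with
coefficients in $\hopf$, the corresponding equation is
$S=1+\sum_i(I_iS)e_i$. Its solution satisfies Chen's relation, but violates the
shuffle relations. We therefore insist on the shuffle relations and ask only
that
\begin{equation}\label{e:idea}
S\equiv1+\sum_i(I_iS)e_i\pmod J\;,
\end{equation}
where $J$ is a subspace of $T(\B)$ with three properties. It is a complement of
the Lie polynomials, which makes the problem uniquely solvable. It is a left
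ideal, so that Chen's relation follows from uniqueness, as it does for a linear
differential equation. Finally, it is orthogonal to $\psi(\tau)$ for every
tree $\tau$, which gives $\rho\circ\psi=\Id$. A small modification of the
kernel of the Dynkin map has all three properties.

\begin{rmk}
Earlier proofs follow one of two routes. The first is analytic. Hairer and
Kelly add the trees one size at a time, and at each step they apply the
extension theorem of Lyons and Victoir \cite{LV07} to a path in a quotient of a
free nilpotent group. This requires $1/\gamma\notin\mathbb N$. Tapia and
Zambotti \cite{TZ20} prove a constructive, anisotropic form of the extension
theorem, and use it to obtain the regularity $\gamma|w|$ for a word $w$.

The second route is algebraic and is the closest to ours. Extending the case
$N=2$ treated in \cite{LV06}, Boedihardjo and Chevyrev \cite{BC19} identify
branched rough paths with geometric rough paths of mixed regularity.
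Bellingeri, Ferrucci and Tapia \cite{BFT23} give an explicit and natural
version of this isomorphism. Both works start from the theorem that the Lie
algebra of trees is free, or dually that $\hopf$ is cofree. Foissy \cite{Foi02}
proved this through a study of the primitive elements of $\hopf$, Chapoton
\cite{Cha10} with a spectral sequence, and Bergeron and Livernet \cite{BL07} by
constructing a combinatorial basis.

The idea of obtaining $\Xbar$ from $\X$ by a fixed algebraic map is due to
\cite{BC19}, and Theorem~\ref{t:inverse} could be deduced from the freeness
theorem. Our contribution is the direct construction \eqref{e:idea}, which
needs no structure theory for $\hopf$ beyond the recursion \eqref{e:cocycle}.
Like \cite{BC19}, it applies to all $\gamma$ and gives the regularity
$\gamma|w|$. The freeness theorem itself becomes a consequence, see
Remark~\ref{r:free}.
\end{rmk}

\begin{rmk}
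The ingredients of $J$ have antecedents in the theory of pre-Lie algebras.
Foissy \cite{Foi10} characterised pre-Lie products by left ideals of the
enveloping algebra. In those terms, the kernel of the Dynkin map corresponds to
the classical pre-Lie product on a positively graded Lie algebra, for which see
\cite{Sch74,AMP18}. Our use of \eqref{e:cocycle} is a counterpart, for maps
into $\hopf$, of the argument of \cite{CK98} that builds morphisms out of
$\hopf$ from cocycles. None of these results is needed below.
\end{rmk}

Section~\ref{s:hopf} states the two facts about Lie polynomials that we use and
constructs $\psi$. Section~\ref{s:proof} proves Theorems~\ref{t:inverse}
and~\ref{t:main}. In Section~\ref{s:conversion} we apply them to
equation~\eqref{e:rde}.

\section{Hopf algebras of words and trees}\label{s:hopf}

\subsection{Group-like series and Lie polynomials}

Let $T_+\subset T(\B)$ be the span of the non-empty words. Let $L\subset T_+$
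be the space of \emph{Lie polynomials}, generated from the letters by the
bracket $[x,y]=xy-yx$. It is graded by length and by weight. The \emph{Dynkin
map} $\theta\colon T_+\to L$ is defined by $\theta(a)=a$ and
$\theta(ax)=[a,\theta(x)]$, for a letter $a$ and $x\in T_+$.

Let $A$ be a commutative real algebra with unit. A \emph{series} over $A$ is a
formal sum $S=\sum_w\inner{S,w}w$ over all words, with coefficients in $A$. We
extend $\inner{S,\cdot}$ linearly to $T(\B)$. For $A=\R$ and $S\in T(\B)$, this
is the scalar product in which the words are orthonormal. Series are multiplied
by concatenation. There are finitely many words of each weight $n$, so the
weight $n$ part $S_n$ of $S$ lies in $A\otimes T(\B)$.

We call $S$ \emph{group-like} if $\inner{S,1}=1$ and
$\inner{S,u\shuffle v}=\inner{S,u}\inner{S,v}$ for all words $u,v$. Linear maps
defined on $A$ act on series coefficient by coefficient, and algebra morphisms
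send group-like series to group-like series. We need the following classical
results of Ree and of Dynkin, Specht and Wever.

\begin{itemize}
\item[(F1)] A series is group-like if and only if it equals $\exp\ell$, where
$\ell_n\in A\otimes L$ for all $n$. A product of group-like series is
group-like \cite[Theorem~3.2, Corollary~3.3]{Reu93}.
\item[(F2)] If $\ell\in L$ is homogeneous of length $k$, then
$\theta(\ell)=k\ell$ \cite[Theorem~1.4]{Reu93}.
\end{itemize}

\subsection{From trees to words}

The dual $\hopf^*$ is an associative algebra for the product
$\inner{\alpha\star\beta,h}=\inner{\alpha\otimes\beta,\Delta h}$. Its unit
$\varepsilon$ extracts the coefficient of the empty forest. Let
$\tau^*\in\hopf^*$ extract the coefficient of the tree $\tau$. Define linear
maps $\pi\colon T(\B)\to\hopf^*$ and $\psi\colon\hopf\to T(\B)$ by
$\pi(1)=\varepsilon$ and
\begin{equation}\label{e:psi}
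\pi(e_{\tau_1}\cdots e_{\tau_k})=\tau_1^*\star\dots\star\tau_k^*\;,\qquad
\psi(h)=\sum_w\inner{\pi(w),h}\,w\;.
\end{equation}
Since $\Delta$ is graded, only words of weight $|h|$ contribute when $h$ is a
forest. Splitting off the last letter gives
$\psi(\tau)=e_\tau+\sum\psi(\tau^1)e_{\tau^2}$, where
$\Delta\tau=\tau\otimes1+1\otimes\tau+\sum\tau^1\otimes\tau^2$. This is the
recursion that defines $\psi$ in \cite{HK15}. For letters $a,b$ we also set
\[
a\graft b=\sum_{\tau\in\trees}\inner{\pi(ab),\tau}\,e_\tau\;,
\]
which is a combination of letters of weight $|a|+|b|$.

\begin{lemma}\label{l:psi}
The map $\psi$ is a graded morphism of Hopf algebras. Moreover, for
$x\in T(\B)$, $h\in\hopf$, $\tau\in\trees$ and letters $a,b$,
\begin{align}
\inner{xe_j,\psi(I_ih)}&=\delta_{ij}\inner{x,\psi(h)}\;,\label{e:root}\\
\inner{xab,\psi(\tau)}&=\inner{x(a\graft b),\psi(\tau)}\;.\label{e:merge}
\end{align}
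\end{lemma}

\begin{proof}
The identity $\pi(uv)=\pi(u)\star\pi(v)$ says that $u\otimes v$ has the same
coefficient in $\Deltabar\psi(h)$ as in $(\psi\otimes\psi)\Delta h$. Next,
$\inner{\tau^*,gh}=\inner{\tau^*,g}\varepsilon(h)+\varepsilon(g)\inner{\tau^*,h}$
for $g,h\in\hopf$. As $\Delta$ is multiplicative, induction on the length of
$w$ gives
\[
\inner{\pi(w),gh}=\sum_P\inner{\pi(w_P),g}\inner{\pi(w_{P^c}),h}\;,
\]
where $P$ runs over the subsets of positions in $w$ and $w_P$ is the
corresponding subword. The right-hand side is the coefficient of $w$ in
$\psi(g)\shuffle\psi(h)$. Thus $\psi$ respects the grading, unit, product and
coproduct. Any such map also respects the counit and antipode.

By \eqref{e:cocycle} and $\inner{\bullet_j^*,I_ig}=\delta_{ij}\varepsilon(g)$,
the left-hand side of \eqref{e:root} is
\[
\inner{\pi(x)\otimes\bullet_j^*,\Delta I_ih}
=\delta_{ij}\inner{\pi(x)\otimes\varepsilon,\Delta h}
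=\delta_{ij}\inner{x,\psi(h)}\;.
\]
The two sides of \eqref{e:merge} are $\inner{\pi(x)\otimes\pi(ab),\Delta\tau}$
and $\inner{\pi(x)\otimes\pi(a\graft b),\Delta\tau}$. By \eqref{e:cocycle},
each right factor in $\Delta\tau$ is a tree or $1$, and on these $\pi(ab)$ and
$\pi(a\graft b)$ agree.
\end{proof}

\section{Branched rough paths as geometric rough paths}\label{s:proof}

\subsection{From words to trees}

We first state the properties of the subspace $J$ in \eqref{e:idea}. Its
construction is given at the end of this subsection.

\begin{lemma}\label{l:ideal}
There is a subspace $J\subset T_+$, graded by weight, such that
\begin{itemize}
\item[\rm(a)] $T_+=L\oplus J$,
\item[\rm(b)] $wJ\subset J$ for every word $w$,
\item[\rm(c)] $\inner{x,\psi(\tau)}=0$ for all $x\in J$ and $\tau\in\trees$.
\end{itemize}
\end{lemma}

For series over $A$, write $S\equiv\tilde S$ if $S_n-\tilde S_n\in A\otimes J$
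for every $n$. This relation is preserved when a linear map is applied to the
coefficients. By (b), it is also preserved under multiplication on the left by
any series.

\begin{lemma}\label{l:solve}
Let $Z$ be a series over $A$ with $Z_0=1$, and let
$M_1,\dots,M_d\colon A\to A$ be linear. Exactly one group-like series $S$
satisfies
\begin{equation}\label{e:solve}
S\equiv Z+\sum_i(M_iS)e_i\;.
\end{equation}
\end{lemma}

\begin{proof}
By (F1) we are looking for $S=\exp\ell$ with $\ell_n\in A\otimes L$. In weight
zero there is nothing to check. For $n\ge1$ we have $S_n=\ell_n+Q_n$, where
$Q_n$ is the weight $n$ part of $\exp(\ell_1+\dots+\ell_{n-1})$. In weight $n$,
\eqref{e:solve} therefore reads
\begin{equation}\label{e:recursion}
\ell_n\equiv Z_n+\sum_i(M_iS_{n-1})e_i-Q_n\;.
\end{equation}
The right-hand side depends only on $\ell_1,\dots,\ell_{n-1}$. By (a) there is
exactly one solution $\ell_n$, namely the projection of the right-hand side
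onto $A\otimes L$ along $A\otimes J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inverse}]
Let $R$ be the group-like series over $\hopf$ that solves
\begin{equation}\label{e:R}
R\equiv1+\sum_i(I_iR)e_i\;,
\end{equation}
and set $\rho(x)=\inner{R,x}$. Since $R$ is group-like, $\rho$ is an algebra
morphism from $(T(\B),\shuffle)$ to $\hopf$. Since $I_i$ raises the degree by
one, induction in \eqref{e:recursion} shows that the coefficients of $\ell_n$
and $R_n$ are homogeneous of degree $n$. Hence $\rho$ is graded.

We turn to the coproduct. For a series $S$ over $\hopf$, let $S'$ and $S''$ be
the series over $\hopf\otimes\hopf$ obtained by applying $h\mapsto h\otimes1$
and $h\mapsto1\otimes h$ to its coefficients. The required identity
$\Delta\rho=(\rho\otimes\rho)\Deltabar$ is then
\begin{equation}\label{e:chen}
\Delta R=R'R''\;.
\end{equation}
Put $M_i=\Id\otimes I_i$. Applying $\Delta$ to \eqref{e:R} and using
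\eqref{e:cocycle}, we find
\[
\Delta R\equiv1+\sum_i(I_iR)'e_i+\sum_i(M_i\Delta R)e_i
\equiv R'+\sum_i(M_i\Delta R)e_i\;.
\]
Applying instead $h\mapsto1\otimes h$ to \eqref{e:R} and multiplying on the
left by $R'$, we find
\[
R'R''\equiv R'+\sum_iR'(I_iR)''e_i=R'+\sum_i\big(M_i(R'R'')\big)e_i\;.
\]
Both sides of \eqref{e:chen} are therefore group-like solutions of
\eqref{e:solve} with $Z=R'$. By Lemma~\ref{l:solve} they are equal.

Finally, pair \eqref{e:R} with $\psi(I_ih)$ for a forest $h$. By (c) the
congruence becomes an equality, and \eqref{e:root} gives
\[
\rho\psi(I_ih)=\sum_j\inner{(I_jR)e_j,\psi(I_ih)}
=\inner{I_iR,\psi(h)}=I_i\,\rho\psi(h)\;.
\]
So the algebra morphism $\rho\psi$ commutes with each $I_i$. Every forest is
built from $1$ by products and the maps $I_i$, hence $\rho\psi=\Id$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ideal}]
Let $K=\ker\theta$, which is graded by length and by weight. By (F2),
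$\theta\colon T_+\to L$ restricts to a bijection of $L$, so that
$T_+=L\oplus K$. The definition of $\theta$ shows that $wK\subset K$ for every
word $w$, and that elements of $K$ involve only words of length at least two.
On the span of such words, define a linear map $m$ that merges the last two
letters, and use it to modify $K$:
\[
m(wab)=w(a\graft b)\;,\qquad J=(\Id-m)K\;.
\]
The map $m$ preserves weight and commutes with left multiplication by words.
Thus $J$ is graded and satisfies (b). Property (c) is \eqref{e:merge}. For (a),
let $p$ be the projection of $T_+$ onto $K$ along $L$. The map $mp$ strictly
lowers length, so $\Id-mp$ is invertible on $T_+$. It fixes $L$ and carries $K$
onto $J$, whence $T_+=L\oplus J$.
\end{proof}

\begin{rmk}\label{r:free}
The transpose of $\rho$ is injective and turns $\star$ into concatenation. It
sends each $\tau^*$ to an element of $T_+$ orthogonal to $T_+\shuffle T_+$,
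that is, to a Lie polynomial \cite[Theorem~3.1]{Reu93}. The Lie algebra spanned
by the $\tau^*$ therefore embeds in $L$. Subalgebras of free Lie algebras are
free by the Shirshov--Witt theorem \cite[Chapter~2]{Reu93}, so we recover the
freeness theorem of \cite{Foi02,Cha10}.
\end{rmk}

\subsection{The geometric rough path}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Define $\Xbar_{st}=\X_{st}\circ\rho$ on $T(\B)$. Because $\rho$ is a morphism
of Hopf algebras, these functionals are characters and satisfy Chen's relation.
Because $\rho(w)$ is a finite combination of forests with $|w|$ vertices,
\begin{equation}\label{e:bound}
|\inner{\Xbar_{st},w}|\lesssim|t-s|^{\gamma|w|}\;.
\end{equation}
The weight of a word is at least its length, so the restriction of $\Xbar$ to
$T(\B_N)$ is a $\gamma$-H\"older geometric rough path. From $\rho\psi=\Id$ we
get
\begin{equation}\label{e:full}
\inner{\X_{st},h}=\inner{\Xbar_{st},\psi(h)}\qquad\text{for all }h\in\hopf\;.
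\end{equation}
Chen's relation for a single letter says that $\inner{\Xbar_{st},e_\tau}$ is
the increment of a path $\xbar^\tau$. As $\psi(\bullet_i)=e_i$, \eqref{e:full}
allows us to take $\xbar^{\bullet_i}=X^i$.

It remains to replace $\psi$ by $\psi_N$. Call a word \emph{large} if it
contains a letter $e_\tau$ with $|\tau|>N$. Discarding the large words is the
graded Hopf algebra morphism $T(\B)\to T(\B_N)$ induced by the projection
$\B\to\B_N$, so $\psi_N$ is a graded Hopf algebra morphism too. We show by
induction on length that $\inner{\Xbar_{st},w}=0$ for every large $w$. Whenever
$w$ is cut into two non-empty words, one of them is large. Chen's relation and
the induction hypothesis thus show that $\inner{\Xbar_{st},w}$ is the increment
of a path. This path is constant by \eqref{e:bound}, since
$\gamma|w|\ge\gamma(N+1)>1$. Hence \eqref{e:full} implies \eqref{e:main}.
\end{proof}

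\section{It\^o--Stratonovich correction}\label{s:conversion}

For completeness we derive the conversion formula of \cite[Section~5]{HK15}.
The argument is essentially that of \cite{HK15,BC19}. Let $f_1,\dots,f_d$ be
smooth vector fields on $\R^n$, and write $f\cdot Dg$ for the derivative of $g$
in the direction $f$. Define $F_{\bullet_i}=f_i$ and
\[
F_{[\tau_1\cdots\tau_k]_i}=D^kf_i(F_{\tau_1},\dots,F_{\tau_k})\;,\qquad
f_\tau=F_\tau/s(\tau)\;,
\]
where $s(\tau)$ is the number of automorphisms of the labelled rooted tree
$\tau$. (The need for a symmetry factor is pointed out in \cite{BC19}.) Define
$f_x$ for $x\in T_+$ by linearity from $f_{e_\tau}=f_\tau$ and
$f_{e_\tau w}=f_\tau\cdot Df_w$.

We define solutions through their local expansions. A continuous path $Y$
solves \eqref{e:rde} driven by $\X$ if
\begin{equation}\label{e:branchedsol}
\delta Y_{st}=\sum_{\tau\in\trees_N}f_\tau(Y_s)\inner{\X_{st},\tau}+o(|t-s|)\;.
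\end{equation}
It solves $dY_t=\sum_{\tau\in\trees_N}f_\tau(Y_t)\,d\xbar^\tau_t$ driven by
$\Xbar$ if
\begin{equation}\label{e:geometricsol}
\delta Y_{st}=\sum_wf_w(Y_s)\inner{\Xbar_{st},w}+o(|t-s|)\;,
\end{equation}
where $w$ runs over the words of $T(\B_N)$ of length $1,\dots,N$.

\begin{cor}
For the geometric rough path $\Xbar$ constructed above, these two equations
have the same solutions.
\end{cor}

\begin{proof}
We start from the classical identity $f_{ab}=f_{a\graft b}$ for letters
$a=e_\sigma$ and $b=e_\tau$. To check it, note that the Leibniz rule gives
$F_\sigma\cdot DF_\tau=\sum_\nu g_\nu F_\nu$, where $g_\nu$ is the number of
vertices of $\tau$ at which grafting $\sigma$ produces the tree $\nu$. Moreover
\[
g_\nu\,s(\nu)=\inner{\sigma^*\star\tau^*,\nu}\,s(\sigma)s(\tau)\;,
\]
since both sides count the ways to cut one edge of $\nu$ and choose
isomorphisms of the branch with $\sigma$ and of the trunk with $\tau$. Dividing
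by $s(\sigma)s(\tau)$ proves the identity.

It follows that $f_{wab}=f_{w(a\graft b)}$ for every word $w$. Comparing with
\eqref{e:merge}, we obtain $f_w=\sum_{\tau\in\trees}\inner{w,\psi(\tau)}f_\tau$
for all non-empty $w$, by induction on length. Together with \eqref{e:full},
this gives
\[
\sum_{\tau\in\trees_N}f_\tau(Y_s)\inner{\X_{st},\tau}
=\sum_{1\le|w|\le N}f_w(Y_s)\inner{\Xbar_{st},w}\;.
\]
The other words in \eqref{e:geometricsol} have weight greater than $N$, and by
\eqref{e:bound} they contribute $o(|t-s|)$. Thus \eqref{e:branchedsol} and
\eqref{e:geometricsol} are equivalent.
\end{proof}

\end{document}
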